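\documentclass[12pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sub}{\#Sub}
\DeclareMathOperator{\OR}{OR}
\newcommand{\paramcount}[1]{\textup{\textbf{p-\#}\textsc{#1}}}
\newcommand{\ISWP}{\paramcount{ISWP}}
\newcommand{\MISWP}{\paramcount{MISWP}}
\newcommand{\minstar}{\operatorname{min}^{*}}

\begin{document}

\title{The role of vertex covers in parameterised subgraph counting problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meeks proved that counting $k$-vertex induced subgraphs with a given property is \#W[1]-complete if the minimal graphs with the property have unbounded treewidth. We show that, for properties of unlabelled graphs, unbounded vertex-cover number suffices. This is a special case of a complete dichotomy, conjectured by Curticapean, D\"oring and Neuen: the problem is fixed parameter tractable if the graphs with non-zero alternating enumerator have bounded vertex-cover number, and is \#W[1]-complete otherwise. The dichotomy also holds for the multicolour problem, and for labelled properties whose number of satisfying labellings takes boundedly many values. Some restriction on labelled properties is necessary. We construct a uniformly monotone property whose minimal graphs have unbounded vertex-cover number but whose counting problem is solvable in polynomial time, which refutes a conjecture of Meeks unless $\mathrm{FPT}=\#\mathrm{W}[1]$.
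\end{abstract}

\section{Introduction}

Every property $\Phi$ of graphs, or of labelled graphs, gives rise to a parameterised counting problem of the following shape.

\begin{quote}
\textit{Input:} A graph $G$ and a positive integer $k$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} How many choices of $k$ vertices of $G$ induce a graph satisfying $\Phi$?
\end{quote}

The main result of Meeks \cite{meeks} on exact counting says that this problem is \#W[1]-complete whenever the edge-minimal graphs satisfying $\Phi$ have unbounded treewidth. She conjectured that, for so-called uniformly monotone properties of labelled graphs, treewidth can be replaced by vertex-cover number.

Later work has concentrated on \emph{symmetric} properties, which do not depend on the labelling. It attaches to $\Phi$ a larger class of graphs, which we call its \emph{support}: these are the graphs that occur when the count is written as a linear combination of (not necessarily induced) subgraph counts. The problem is known to be hard if the support has unbounded treewidth, and tractable if it has bounded vertex-cover number. Curticapean, D\"oring and Neuen \cite[Conjecture~4.2]{scorpions} conjectured that the second condition is the true boundary for symmetric properties. The problem of finding such an explicit classification is recorded as open by Curticapean and Liu \cite{liu}.

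In this paper we settle both conjectures. Our results are as follows.
\begin{enumerate}
\item For every symmetric property, exact counting is fixed parameter tractable if the support has bounded vertex-cover number, and is \#W[1]-complete otherwise, in both the uncoloured and the multicolour setting (Corollary \ref{dichotomy}). In particular, for these properties Meeks's theorem holds with vertex-cover number in place of treewidth (Corollary \ref{minimal}).
\item The same hardness result holds for labelled properties that depend on the labelling in a limited way (Theorem \ref{main}).
\item There is a uniformly monotone labelled property whose minimal graphs have unbounded vertex-cover number and for which exact counting takes polynomial time (Theorem \ref{counterexample}).
\end{enumerate}
The first two results come from a structural theorem (Theorem \ref{structure}), which shows that the gap between the two known conditions is empty for symmetric properties. If the support of such a property has treewidth at most $t$, then it has vertex-cover number at most $2^{O(t)}$. This bound is best possible up to the constant in the exponent.

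Section \ref{prelim} fixes our notation and describes the model. Section \ref{landscape} discusses earlier work and states the results from it that we need. The new results are proved in Section \ref{new}, and Section \ref{future} collects some questions that remain.

\section{Preliminaries}
\label{prelim}

\subsection{Notation and Definitions}

We write $[k]=\{1,\ldots,k\}$, $S_k$ for the group of permutations of $[k]$, and $V^{(k)}$ for the set of $k$-element subsets of $V$. The number of injective maps from a $j$-element set to an $m$-element set is denoted by $(m)_j$.

\subsubsection*{Graphs}

Graphs are finite and simple, and a graph on the vertex set $[k]$ is identified with its edge set. We write $A(H)$ for the adjacency matrix of $H$, and $\Sub(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$. The \emph{vertex-cover number} $\tau(H)$ is the least size of a set of vertices meeting every edge. It lies between the size of a largest matching and twice that size.

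A graph is \emph{$t$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $t$. Such a graph has at most $tm$ edges on any $m$ vertices, and does not contain $K_{t+1,t+1}$. A graph of treewidth at most $t$ is $t$-degenerate, and the treewidth of $H$ is at most $\tau(H)$. A \emph{twin class} is a maximal set of vertices with the same open neighbourhood.

\subsubsection*{Polynomials and supports}

Let $X$ be a finite set and $g$ a rational-valued function on the subsets of $X$. Identifying subsets with their characteristic vectors $(x_e)_{e\in X}$, and writing $x^S=\prod_{e\in S}x_e$, we have a unique multilinear expansion
\[
g=\sum_{S\subseteq X}\widehat g(S)\,x^S,
\qquad\text{where}\qquad
\widehat g(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}g(T).
\]
The \emph{support} of $g$ is $\supp(g)=\{S:\widehat g(S)\neq0\}$. (This is the support of the coefficients, not of the values.) The \emph{degree} of $g$ is the largest size of a member of $\supp(g)$.

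A \emph{$k$-vertex invariant} is such a function $f$, with $X=[k]^{(2)}$, that takes equal values on isomorphic graphs. Then $\widehat f$ also takes equal values on isomorphic graphs, so both can be evaluated on any $k$-vertex graph. Up to sign conventions, $\widehat f$ is the \emph{alternating enumerator} of $f$.

\subsection{Parameterised Counting Complexity}

A problem with parameter $k$ is in FPT if instances of size $n$ can be solved in time $h(k)n^{O(1)}$ for a computable function $h$. An \emph{fpt Turing reduction} is an oracle algorithm with such a running time, in which the parameter of each query is bounded by a computable function of $k$. Hardness always refers to these reductions. The problem \paramcount{Clique}, of counting cliques whose order is the parameter, is \#W[1]-complete \cite{flum}.

\subsection{The Model}

We use the model of Jerrum and Meeks \cite{connected,hardfamilies}, as presented in \cite{meeks}. A \emph{property} is a computable sequence $\Phi=(\phi_1,\phi_2,\ldots)$, where $\phi_k$ maps graphs on $[k]$ to $\{0,1\}$. We call the elements of $[k]$ \emph{labels}. For distinct vertices $v_1,\ldots,v_k$ of $G$, let $G[v_1,\ldots,v_k]$ be the graph on $[k]$ in which $ij$ is an edge exactly when $v_iv_j\in E(G)$.

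\begin{quote}
$\ISWP(\Phi)$ (\textsc{Induced Subgraph With Property})\\
\textit{Input:} A graph $G$ and a positive integer $k$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} For how many tuples $(v_1,\ldots,v_k)$ of distinct vertices do we have $\phi_k(G[v_1,\ldots,v_k])=1$?
\end{quote}

In the multicolour version $\MISWP(\Phi)$, the input also includes a colouring $V(G)\to[k]$. Only \emph{colourful} tuples, which use each colour once, are counted.

\subsubsection*{Weights and symmetric properties}

The \emph{weight function} of $\phi_k$ is the $k$-vertex invariant
\[
w_k(H)=\sum_{\sigma\in S_k}\phi_k(\sigma(H)),
\]
which counts the satisfying labellings of $H$. The output of $\ISWP(\Phi)$ is the sum of $w_k(G[Y])$ over all $Y\in V(G)^{(k)}$, and the output of $\MISWP(\Phi)$ is the same sum over colourful sets $Y$. We set $\supp(\Phi)=\bigcup_k\supp(w_k)$, and write $\tau_\Phi(k)$ for the largest vertex-cover number in $\supp(w_k)$, or $0$ if this set is empty.

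The property is \emph{symmetric} if every $\phi_k$ is an invariant. In this case $w_k=k!\,\phi_k$, and $\ISWP(\Phi)$ is, up to the factor $k!$, the problem called $\#\textsc{IndSub}(\Phi)$ in the recent literature.

We use two measures of how far $\Phi$ is from being symmetric. We say that $\Phi$ has \emph{bounded range} if the number of distinct values of $w_k$ is bounded independently of $k$. Secondly, $\beta_\Phi(k)$ is the least positive integer $\beta$ such that the largest value of $w_k$, divided by the greatest common divisor of its values, is at most $\beta^\beta$; we set $\beta_\Phi(k)=1$ if $w_k=0$. A symmetric property has bounded range and satisfies $\beta_\Phi(k)=1$ for all $k$.

\subsubsection*{Minimal graphs and monotone properties}

Let $\min(\Phi)$ consist, for each $k$, of the inclusion-minimal edge sets satisfying $\phi_k$. Let $\minstar(\Phi)$ consist, for each $k$, of the $k$-vertex graphs $H$ such that $w_k$ is positive on $H$ and zero on all its proper spanning subgraphs. Such a graph satisfies $\widehat{w_k}(H)=w_k(H)>0$, so
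\begin{equation}
\label{min-supp}
\minstar(\Phi)\subseteq\supp(\Phi).
\end{equation}
The property is \emph{monotone} if each $\phi_k$ is preserved by adding edges. It is \emph{uniformly monotone} if, in addition, every graph in $\min(\Phi)$ belongs to $\minstar(\Phi)$.

\section{The Complexity Landscape}
\label{landscape}

\subsection{Existing results}

Curticapean and Marx \cite{marx} proved that counting copies of a pattern from a recursively enumerable class takes polynomial time if the class has bounded vertex-cover number, and is \#W[1]-hard otherwise. Meeks \cite{meeks} proved that $\ISWP(\Phi)$ and $\MISWP(\Phi)$ are \#W[1]-complete if $\minstar(\Phi)$ has unbounded treewidth. Her Conjecture~1 asserts that $\ISWP(\Phi)$ is \#W[1]-complete whenever $\Phi$ is uniformly monotone and $\min(\Phi)$ has unbounded vertex-cover number.

Curticapean, Dell and Marx \cite{cdm} showed that the uncoloured problem is always either in FPT or \#W[1]-hard. Their criterion concerns the coefficients of an expansion into homomorphism counts, and is difficult to test because these coefficients involve many cancellations. Hardness has since been proved for various families of non-trivial symmetric properties. These include properties closed under taking subgraphs \cite{rsw}, under deleting vertices \cite{focke} or under deleting edges \cite{dmw24,dmw25,fourier}; properties which are satisfied by few graphs or avoid many edge-counts \cite{rsw,fourier}; and properties prescribing the automorphism group \cite{liu}.

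It was expected that all non-trivial symmetric properties are hard, until Curticapean, D\"oring and Neuen \cite{scorpions} showed that induced \emph{scorpions} can be counted in polynomial time. They then conjectured that a symmetric property is hard whenever $\tau_\Phi$ is unbounded. They also pointed out an obstacle to proving this. The sum of the $k\times k$ principal minors of $A(G)$ is easy to compute, although its expansion contains graphs with large vertex-cover number. A proof must therefore use the fact that a property takes only the values $0$ and $1$.

\subsection{Methods}

We need two results from \cite{meeks}. The first goes back to \cite{connected,hardfamilies}.

\begin{prop}[{\cite[Sections 2.3 and 3.3]{meeks}}]
\label{colour}
For every property $\Phi$, both $\ISWP(\Phi)$ and $\MISWP(\Phi)$ belong to \textup{\#W[1]}, and there is an fpt Turing reduction from $\MISWP(\Phi)$ to $\ISWP(\Phi)$.
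\end{prop}

\begin{lma}[{\cite[Section 4.1]{meeks}}]
\label{grid}
Let $\ell\geq3$, and let $H$ be a graph on $[k]$ with the $\ell\times\binom{\ell}{2}$ grid as a minor. Given $H$, $\ell$ and a graph $G$, one can construct in time $h(k)|V(G)|^{O(1)}$, with $h$ computable, a graph $G_H$ and a colouring $V(G_H)\to[k]$ such that
\begin{enumerate}
\item the colours of the ends of each edge of $G_H$ form an edge of $H$, and
\item the number of colourful sets inducing a copy of $H$ in $G_H$ equals the number of $\ell$-cliques in $G$.
\end{enumerate}
\end{lma}

The next proposition summarises what was known about supports. For symmetric properties it appears in \cite{drsw,fourier,scorpions}. We repeat the standard argument to confirm that it applies to labelled properties.

\begin{prop}
\label{known}
Let $\Phi$ be a property. If $\supp(\Phi)$ has bounded vertex-cover number, then $\ISWP(\Phi)$ and $\MISWP(\Phi)$ are in \textup{FPT}. If $\supp(\Phi)$ has unbounded treewidth, then both are \textup{\#W[1]}-complete.
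\end{prop}

\begin{proof}
The value $w_k(G[Y])$ is the sum of $\widehat{w_k}$ over the spanning subgraphs of $G[Y]$. Hence the output of $\ISWP(\Phi)$ is $\sum_H\widehat{w_k}(H)\Sub(H,G)$, where $H$ runs over the isomorphism types in $\supp(w_k)$. When $\tau(H)$ is bounded, $\Sub(H,G)$ can be computed in polynomial time \cite{marx}. Together with Proposition \ref{colour}, this gives the first statement.

For the second, it suffices to reduce \paramcount{Clique} to $\MISWP(\Phi)$. Given an instance $(G,\ell)$ with $\ell\geq3$, search through $k=1,2,\ldots$ for a graph $H\in\supp(w_k)$ with an $\ell\times\binom{\ell}{2}$ grid minor. Graphs of sufficiently large treewidth contain any given grid as a minor \cite{grid}, so the search terminates, in time depending only on $\ell$.

For $S\subseteq E(H)$, let $G^S$ be obtained from $G_H$ by keeping only the edges whose pair of colours lies in $S$. Let $m(S)$ be the output of $\MISWP(\Phi)$ on $G^S$. For a colourful set $Y$, let $T_Y\subseteq E(H)$ be the set of colour pairs of the edges of $G_H[Y]$. Then
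\[
\sum_{S\subseteq E(H)}(-1)^{|E(H)\setminus S|}m(S)
=\sum_{Y\text{ colourful}}\ \sum_{S\subseteq E(H)}(-1)^{|E(H)\setminus S|}w_k(S\cap T_Y).
\]
The inner sum is $\widehat{w_k}(H)$ if $T_Y=E(H)$. Otherwise it is zero, as we see by toggling an edge of $E(H)\setminus T_Y$. Dividing by $\widehat{w_k}(H)\neq0$ therefore gives the number of $\ell$-cliques in $G$.
\end{proof}

The use of Boolean function analysis in this area is due to Curticapean and Neuen \cite{fourier}, who prove hardness by bounding the degree of $\phi_k$ from below. We also use the polynomial viewpoint, but we count monomials. A Boolean function of low degree has few monomials, by a standard argument (see \cite{nisan,odonnell}), whereas a single monomial with large vertex-cover number has many images under permutations of the vertices. The new step is to find a restriction of the invariant in which these two estimates contradict each other.

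\section{New results}
\label{new}

In Section \ref{sparse} we prove the structural theorem and show that it is tight. In Section \ref{determinants} we construct and analyse the counterexample to Meeks's conjecture. The consequences for the complexity of counting are drawn in Section \ref{complexity}.

\subsection{Invariants with sparse support}
\label{sparse}

\subsubsection{Bounding the vertex-cover number}

We begin with the standard count of monomials, in a form that also counts their subsets.

\begin{lma}
\label{few}
Let $g$ be an integer-valued function on the subsets of $X$, with degree at most $D$ and $|g|\leq B$. Then at most $8^DB^2$ subsets of $X$ are contained in a member of $\supp(g)$.
\end{lma}

\begin{proof}
The coefficients $\widehat g(S)$ are integers. Substituting $x_e=(1-y_e)/2$, with $y_e\in\{1,-1\}$, gives an expansion $g=\sum_Rc_Ry^R$. Each $c_R$ is an integer multiple of $2^{-D}$, and $c_R=0$ for $|R|>D$. By Parseval's identity, $\sum_Rc_R^2$ is the average of $g^2$, which is at most $B^2$. Thus at most $4^DB^2$ of the $c_R$ are non-zero.

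Substituting back shows that each member of $\supp(g)$ is contained in some $R$ with $c_R\neq0$. Each such $R$ has at most $2^D$ subsets.
\end{proof}

Applying this to a whole invariant gives too little, since a graph in the support may have a large matching and yet consist almost entirely of twins. The next lemma lets us discard most of the twins.

\begin{lma}
\label{kernel}
Let $t\geq1$ and let $H$ be a $t$-degenerate graph with at least one vertex. There are disjoint sets $U,Z\subseteq V(H)$, with $U\neq\emptyset$ and $|Z|\leq|U|$, such that
\begin{enumerate}
\item $U\cup Z$ is a vertex cover of $H$,
\item every neighbour of a vertex of $U$ lies in $U\cup Z$, and
\item $U$ contains at most $t+1$ vertices of each twin class of $H$.
\end{enumerate}
\end{lma}

\begin{proof}
Call a twin class \emph{large} if it has at least $t+1$ vertices. Since $H$ does not contain $K_{t+1,t+1}$, the neighbourhood of a large class has at most $t$ vertices. Let $Z$ be the union of the neighbourhoods of the large classes. A neighbourhood that meets a twin class contains the whole class, so $Z$ is disjoint from every large class.

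Let $R$ consist of all but $t+1$ vertices from each large class, and put $U=V(H)\setminus(Z\cup R)$. The third condition is immediate. The first two hold because all neighbours of vertices in $R$ lie in $Z$. Each large class contributes $t+1$ vertices to $U$ and at most $t$ to $Z$, so $|Z|\leq|U|$. The set $U$ is non-empty, since $U=V(H)$ if there is no large class.
\end{proof}

\begin{thm}
\label{structure}
Let $t$ and $\beta$ be positive integers, and let $f$ be an integer-valued $k$-vertex invariant with $|f|\leq\beta^\beta$. If every graph in $\supp(f)$ is $t$-degenerate, then every $H\in\supp(f)$ satisfies
\[
\tau(H)\leq\max\{2^{45t},\,24\beta\}.
\]
\end{thm}

\begin{proof}
Fix $H\in\supp(f)$, take $U$ and $Z$ from Lemma \ref{kernel}, and write $u=|U|$. Then $\tau(H)\leq|U\cup Z|\leq2u$.

We first restrict $f$. Let $X$ be the set of pairs that lie inside $U\cup Z$ and meet $U$, and let $Y$ be the set of pairs in $[k]^{(2)}$ that are disjoint from $U$. By the second condition of Lemma \ref{kernel}, $E(H)\subseteq X\cup Y$. For $Q\subseteq Y$, define a function $f_Q$ on the subsets of $X$ by $f_Q(S)=f(S\cup Q)$. Its coefficients are
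\begin{equation}
\label{restriction}
\widehat{f_Q}(S)=\sum_{T\subseteq Q}\widehat f(S\cup T).
\end{equation}
By M\"obius inversion, the non-zero number $\widehat f(E(H))$ is a signed sum of the numbers $\widehat{f_Q}(E(H)\cap X)$ with $Q\subseteq E(H)\cap Y$. We can therefore choose $Q$ so that $g=f_Q$ has $E(H)\cap X$ in its support. Let $\mathcal D$ be the family of all subsets of members of $\supp(g)$.

By \eqref{restriction}, each member of $\supp(g)$ is a subgraph of a member of $\supp(f)$. It is thus a $t$-degenerate graph on $U\cup Z$, and has at most $2tu$ edges. Lemma \ref{few} gives
\begin{equation}
\label{upper}
|\mathcal D|\leq2^{6tu}\beta^{2\beta}.
\end{equation}

We now bound $|\mathcal D|$ from below. A permutation of $U$, extended by the identity to $[k]$, preserves $X$ and fixes every pair in $Y$. As $f$ is an invariant, such a permutation preserves $g$, and hence $\mathcal D$. We claim that, for some integer $s\geq u/3$,
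\begin{equation}
\label{lower}
|\mathcal D|\geq\frac{s!}{(t+1)^s}.
\end{equation}
Let $M$ be a maximal matching in $H[U]$. Suppose first that $|M|\geq u/3$, and put $s=|M|$. We have $M\in\mathcal D$. Choosing one end of each edge of $M$ and permuting the chosen ends produces $s!$ distinct members of $\mathcal D$, as required.

Suppose instead that $|M|<u/3$. Then $I=U\setminus V(M)$ is an independent set of size $s>u/3$. The set $F$ of edges of $H$ meeting $I$ is contained in $E(H)\cap X$, so $F\in\mathcal D$. Since $I$ is independent, a permutation of $I$ fixes $F$ exactly when it maps each vertex into its own twin class. If the twin classes meet $I$ in $n_1,n_2,\ldots$ vertices, then each $n_j\leq t+1$, and the stabiliser of $F$ has order $\prod_jn_j!\leq(t+1)^s$. The orbit of $F$ gives \eqref{lower}.

Finally we compare \eqref{upper} and \eqref{lower}. Using $u\leq3s$ and $s!\geq(s/\mathrm{e})^s$, and taking $s$th roots, we obtain
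\[
s\leq\mathrm{e}(t+1)\,2^{18t}\beta^{2\beta/s}\leq2^{21t}\beta^{2\beta/s}.
\]
Recall that $\tau(H)\leq2u\leq6s$. If $s\leq4\beta$, then $\tau(H)\leq24\beta$. Otherwise $\beta^{2\beta/s}\leq\beta^{1/2}\leq s^{1/2}$, so $s\leq2^{42t}$ and $\tau(H)\leq2^{45t}$.
\end{proof}

A similar bound holds for invariants that take few values, however large these values are. The interpolation used here also appears in \cite{fourier}.

\begin{cor}
\label{values}
Let $t\geq1$, and let $f$ be a $k$-vertex invariant taking at most $c$ distinct values. If every graph in $\supp(f)$ is $t$-degenerate, then $\tau(H)\leq2^{90ct}$ for every $H\in\supp(f)$.
\end{cor}

\begin{proof}
For each value $a$ of $f$, let $f_a$ be the indicator function of $f=a$. It is a polynomial in $f$ of degree less than $c$, so each graph in $\supp(f_a)$ is a union of fewer than $c$ graphs from $\supp(f)$. Such a union has at most $ctm$ edges on any $m$ vertices, and is therefore $2ct$-degenerate. Theorem \ref{structure} applies to $f_a$ with $\beta=1$. As $f=\sum_aaf_a$, every member of $\supp(f)$ lies in some $\supp(f_a)$.
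\end{proof}

\subsubsection{Tightness}

Both terms in Theorem \ref{structure} are needed. For even $k$, the invariant $H\mapsto\det A(H)$ is bounded in absolute value by $k^k$. Its support has maximum degree at most $2$ and contains a perfect matching. So the term $24\beta$ is optimal up to the constant factor.

To see that the dependence on $t$ must be exponential, we adapt the scorpions of \cite{scorpions}, where the possibility of nesting them is also noted.

\begin{prop}
\label{nests}
There is a symmetric property $\Phi$ such that, for every $j\geq1$ and $k=5\cdot2^j-4$,
\begin{enumerate}
\item every graph in $\supp(w_k)$ has treewidth at most $4j$,
\item $\tau_\Phi(k)\geq2^{j+1}-2\geq k/3$, and
\item $\ISWP(\Phi)$ with parameter $k$ can be solved on $n$-vertex graphs in time $n^{O(j)}$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{nest of depth $0$} is a single vertex. A \emph{nest of depth $j+1$} is a graph with distinct vertices $b,c,s,v$ such that
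\begin{itemize}
\item $b$ is adjacent to all other vertices except $s$, the only neighbour of $s$ is $c$, and the neighbours of $c$ are $b$, $s$ and $v$, and
\item among the remaining vertices, the set $Y_1$ of neighbours of $v$ and the set $Y_0$ of non-neighbours of $v$ each induce a nest of depth $j$.
\end{itemize}
A nest of depth $j$ has $5\cdot2^j-4$ vertices. Let $\Phi$ be the property of being a nest.

In a nest of positive depth with $k$ vertices, $b$ is the only vertex of degree $k-2$. Indeed, $k\geq6$, the degrees of $s$ and $c$ are $1$ and $3$, and each vertex outside $\{b,c,s\}$ has at least two non-neighbours. The vertex $b$ determines $s$, $c$ and $v$ in turn, so the decomposition is unique.

The indicator function of nests of depth $j+1$ is therefore a sum over all choices of $(b,c,s,v,Y_0,Y_1)$. Each summand is the product of a function of the pairs meeting $\{b,c,s,v\}$ and the indicator functions for depth $j$ on $Y_0$ and on $Y_1$. Thus deleting four suitable vertices from a graph in the support for depth $j+1$ leaves a disjoint union of two graphs from the support for depth $j$. The first statement follows by induction.

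Taking the edges $cs$ and $bv$ at every stage shows that each nest of depth $j$ has a matching of size $2^{j+1}-2$. An edge-minimal nest lies in the support by \eqref{min-supp}, which gives the second statement.

To count induced nests of depth $j+1$ in $G$, enumerate the tuples $(b,c,s,v)$ that have the required adjacencies among themselves. For each tuple, take the other vertices that are adjacent to $b$ but not to $c$ or $s$, and split them into neighbours and non-neighbours of $v$. Count the induced nests of depth $j$ in each part recursively, and multiply the two answers. By uniqueness, the sum of these products counts each nest once. Each call makes at most $2n^4$ recursive calls, and the third statement follows.
\end{proof}

\subsection{A monotone property built from determinants}
\label{determinants}

We now turn the determinant into a uniformly monotone labelled property. The idea is to write it, up to terms of bounded degree, as a sum of monotone Boolean functions, and then to let the labelling choose which summand is evaluated.

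\subsubsection{Construction}

Fix $r\geq4$, and consider functions of graphs on $[2r]$. Call a set of edges \emph{crowded} if it is not a matching. Call a Boolean function \emph{admissible} if it is a (possibly empty) disjunction of monomials $x^T$, where each $T$ is either a perfect matching of $[2r]$ or a crowded set of exactly four edges.

\begin{lma}
\label{signs}
Given a crowded set $S$ and $\varepsilon\in\{1,-1\}$, one can compute a finite list of admissible functions whose sum differs from $\varepsilon x^S$ by an integer polynomial of degree at most $5$.
\end{lma}

\begin{proof}
We use induction on $|S|$. If $|S|\leq5$, the empty list will do. Otherwise let $K\subseteq S$ consist of two edges with a common vertex, put $R=S\setminus K$, and choose distinct $a,b,c\in R$. Note that $|R|\geq4$.

For non-empty $P$, the function $\OR(P)=1-\prod_{e\in P}(1-x_e)$ has coefficient $(-1)^{|P|-1}$ at $x^P$. Consider
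\[
g_1=x_a\OR(R\setminus\{a\})
\qquad\text{and}\qquad
g_2=x_ax_b\vee\bigl(x_c\OR(R\setminus\{a,b,c\})\bigr).
\]
Both are disjunctions of monomials of degree two. The coefficient of $x^R$ in $g_1$ is $(-1)^{|R|}$. Using $y\vee y'=y+y'-yy'$, we see that its coefficient in $g_2$ is $-(-1)^{|R|}$.

Let $g$ be whichever of $g_1,g_2$ has coefficient $\varepsilon$ at $x^R$. Then $\psi=x^Kg$ is admissible, and
\[
\varepsilon x^S=\psi-\sum_{K\subseteq T\subsetneq S}\widehat\psi(T)\,x^T.
\]
Each set $T$ in this sum is crowded, and $-\widehat\psi(T)x^T$ is a sum of $|\widehat\psi(T)|$ terms $\pm x^T$. We apply the induction hypothesis to each of these terms, concatenate the lists, and add $\psi$.
\end{proof}

\begin{lma}
\label{decomposition}
Given $r\geq4$, one can compute admissible functions $\psi_1,\ldots,\psi_{N_r}$ and an integer polynomial $q$ of degree at most $5$ such that every graph $H$ on $[2r]$ satisfies
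\begin{equation}
\label{identity}
\sum_i\psi_i(H)=(-1)^r\det A(H)+q(H).
\end{equation}
Moreover, the list includes $x^M$ for every perfect matching $M$ of $[2r]$.
\end{lma}

\begin{proof}
Expand the determinant as a sum over permutations $\sigma$ of $[2r]$. Those with a fixed point contribute zero. On $0/1$ inputs, any other permutation contributes $\operatorname{sgn}(\sigma)x^{S_\sigma}$, where $S_\sigma=\{\{i,\sigma(i)\}:i\in[2r]\}$.

The fixed-point-free involutions have sign $(-1)^r$, so they contribute the admissible function $x^M$ to $(-1)^r\det A(H)$ once for each perfect matching $M$. Every remaining permutation has a cycle of length at least three. Its set $S_\sigma$ is therefore crowded, and we apply Lemma \ref{signs} to its contribution.
\end{proof}

Fix a deterministic algorithm that writes out the data of Lemma \ref{decomposition} for $r=4,5,\ldots$ in succession, with $q$ given as a list of monomials. For each $k$, let $r=r(k)$ be the largest value whose data is written within $k$ steps and for which $k\geq2r+5+N_r$. If there is no such value, set $\phi_k=0$. Then $r(k)\to\infty$, and the data for $r(k)$ can be found in time polynomial in $k$.

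Put $N=k-2r-5$, and extend the list to $\psi_1,\ldots,\psi_N$ by adding zero functions. This does not affect \eqref{identity}. Name the labels in $[k]\setminus[2r]$ as
\[
p,\qquad a_1,\ldots,a_4,\qquad d_1,\ldots,d_N,
\]
and write $z_i$ for the variable $x_{pd_i}$. We define
\begin{equation}
\label{definition}
\phi_k=x_{pa_1}x_{pa_2}x_{pa_3}x_{pa_4}\wedge
\Bigl(\bigvee_{i<j}z_iz_j\ \vee\ \bigvee_i(z_i\wedge\psi_i)\Bigr),
\end{equation}
where each $\psi_i$ is evaluated on the graph induced by the labels in $[2r]$. Let $\Phi_{\det}$ be the resulting property.

\subsubsection{Analysis of the construction}

\begin{lma}
\label{uniform}
The property $\Phi_{\det}$ is uniformly monotone, and $\min(\Phi_{\det})$ has unbounded vertex-cover number.
\end{lma}

\begin{proof}
Expanding \eqref{definition} expresses $\phi_k$ as a disjunction of monomials, so it is monotone. Apart from isolated vertices, the graph of each monomial is either $K_{1,6}$ or a disjoint union $K_{1,5}\sqcup T$. Here $T$ is a crowded graph with four edges or a matching with $r$ edges.

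We claim that none of these graphs is isomorphic to a subgraph of another that has more edges. The graph $K_{1,6}$ has fewer edges than the others, but it does not embed in them, since they have maximum degree $5$. An embedding of $K_{1,5}\sqcup T$ in $K_{1,5}\sqcup T'$ maps the star onto the star, because $T'$ has maximum degree at most $4$. It therefore embeds $T$ in $T'$. If $T'$ has more edges than $T$, then $T'$ is a matching and $T$ is crowded, which is impossible. This proves the claim.

It follows that the minimal edge sets satisfying $\phi_k$ are exactly those of these monomials. It also follows that no proper spanning subgraph of one of them satisfies $\phi_k$ under any labelling. Hence $\Phi_{\det}$ is uniformly monotone. By the last statement of Lemma \ref{decomposition}, one of the minimal graphs contains a matching with $r(k)$ edges.
\end{proof}

\begin{lma}
\label{algorithm}
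The problem $\ISWP(\Phi_{\det})$ can be solved in polynomial time.
\end{lma}

\begin{proof}
Let $G$ have $n$ vertices. We may assume that $k\leq n$ and that $r=r(k)$ is defined, as otherwise the answer is zero. For each vertex $v$ we count the satisfying tuples in which $v$ receives the label $p$. Let $d$ be the degree of $v$, and put $d'=n-1-d$. We classify the tuples by the number of variables $z_i$ that equal $1$.

If this number is zero, the tuple does not satisfy $\phi_k$. If it is $\ell\geq2$, the only further requirement is that $a_1,\ldots,a_4$ are placed on neighbours of $v$. These tuples contribute
\[
\sum_{\ell=2}^{N}\binom N\ell\,(d)_{4+\ell}\,(d')_{N-\ell}\,(n-5-N)_{2r}.
\]

It remains to count the satisfying tuples in which exactly one $z_i$ equals $1$. Let $\mathcal U_j$ be the set of tuples $\mathbf u$ of $2r$ distinct vertices of $G-v$, exactly $j$ of which are neighbours of $v$. We consider only those $j$ for which $\mathcal U_j$ is non-empty. Suppose that the labels in $[2r]$ are placed on $\mathbf u\in\mathcal U_j$, and fix $i$. We must place $a_1,\ldots,a_4,d_i$ on neighbours of $v$ and the other $N-1$ labels on non-neighbours. This can be done in
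\[
\lambda_j=(d-j)_5\,(d'-2r+j)_{N-1}
\]
ways, and the resulting tuples satisfy $\phi_k$ exactly when $\psi_i(G[\mathbf u])=1$. Since $\lambda_j$ does not depend on $i$, identity \eqref{identity} shows that the required number is
\[
\sum_j\lambda_j\Bigl((-1)^r\sum_{\mathbf u\in\mathcal U_j}\det A(G[\mathbf u])+\sum_{\mathbf u\in\mathcal U_j}q(G[\mathbf u])\Bigr).
\]

Let $\Delta$ be the diagonal matrix indexed by $V(G-v)$, with an indeterminate $y$ at the neighbours of $v$ and an indeterminate $y'$ elsewhere. By the expansion of a determinant into principal minors, the first inner sum is $(2r)!$ times the coefficient of $y^j(y')^{2r-j}$ in $\det(I+\Delta A(G-v))$. This polynomial can be computed in polynomial time by interpolation.

For the second inner sum, we treat each of the at most $k$ monomials $x^T$ of $q$ separately. The set $P$ of labels covered by $T$ has at most ten elements. Enumerate the injective maps $P\to V(G-v)$ that send every pair in $T$ to an edge. If such a map uses $m$ neighbours and $m'$ non-neighbours of $v$, then the number of its extensions to a member of $\mathcal U_j$ is
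\[
\binom{2r-|P|}{j-m}\,(d-m)_{j-m}\,(d'-m')_{2r-j-m'},
\]
taken to be zero if $j<m$ or $2r-j<m'$. All the integers involved have polynomially many digits, so the whole computation takes polynomial time.
\end{proof}

\subsection{Complexity results}
\label{complexity}

\subsubsection*{Hardness and the dichotomy}

We can now prove our main theorem. Its first case is Proposition \ref{known}, and contains Meeks's theorem by \eqref{min-supp}. The other two cases are new.

\begin{thm}
\label{main}
Let $\Phi$ be a property satisfying at least one of the following conditions:
\begin{enumerate}
\item $\supp(\Phi)$ has unbounded treewidth;
\item $\Phi$ has bounded range and $\tau_\Phi(k)$ is unbounded;
\item $\tau_\Phi(k)/\beta_\Phi(k)$ is unbounded.
\end{enumerate}
Then both $\ISWP(\Phi)$ and $\MISWP(\Phi)$ are \textup{\#W[1]}-complete.
\end{thm}

\begin{proof}
By Proposition \ref{known}, it is enough to show that each of the last two conditions implies the first. Suppose that every graph in $\supp(\Phi)$ has treewidth at most $t$, where $t\geq1$. Then all these graphs are $t$-degenerate.

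If each $w_k$ takes at most $c$ values, Corollary \ref{values} gives $\tau_\Phi(k)\leq2^{90ct}$, so the second condition fails. For the third, apply Theorem \ref{structure} to each non-zero $w_k$ divided by the greatest common divisor of its values. This gives $\tau_\Phi(k)\leq2^{45t}\beta_\Phi(k)$ for all $k$, so the third condition fails too.
\end{proof}

For symmetric properties, the next corollary proves Conjecture 4.2 of \cite{scorpions}. It also shows that their uncoloured and multicolour counting problems always fall on the same side of the dichotomy.

\begin{cor}
\label{dichotomy}
Let $\Phi$ be a symmetric property or, more generally, a property of bounded range. The following are equivalent:
\begin{enumerate}
\item $\supp(\Phi)$ has bounded treewidth;
\item $\supp(\Phi)$ has bounded vertex-cover number;
\item there is an integer $r$ such that, for every $k$, every graph $H$ on $[k]$ and every set $M$ of $r$ pairwise disjoint non-edges of $H$,
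\[
\sum_{S\subseteq M}(-1)^{|S|}\,w_k(H\cup S)=0.
\]
\end{enumerate}
If these conditions hold, then $\ISWP(\Phi)$ and $\MISWP(\Phi)$ are in \textup{FPT}. Otherwise both problems are \textup{\#W[1]}-complete.
\end{cor}

\begin{proof}
The first two conditions are equivalent by Corollary \ref{values}, since treewidth is at most vertex-cover number. The sum in the third condition equals $(-1)^r\sum_{T\subseteq E(H)}\widehat{w_k}(T\cup M)$. For fixed $M$, M\"obius inversion shows that it vanishes for all $H$ exactly when no member of $\supp(w_k)$ contains $M$. So the third condition says that the matchings in $\supp(\Phi)$ have bounded size, which is equivalent to the second. The complexity statements follow from Proposition \ref{known} and Theorem \ref{main}.
\end{proof}

The third condition is often easy to refute. For a symmetric property it suffices to find, for each $r$, a graph and $r$ disjoint non-edges such that an odd number of the $2^r$ graphs $H\cup S$ have the property. From \eqref{min-supp} we also obtain the vertex-cover form of Meeks's theorem, with no assumption of monotonicity.

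\begin{cor}
\label{minimal}
Let $\Phi$ be a symmetric property, or a property of bounded range. If $\minstar(\Phi)$ has unbounded vertex-cover number, then $\ISWP(\Phi)$ and $\MISWP(\Phi)$ are \textup{\#W[1]}-complete.
\end{cor}

For example, consider the property of having a non-singular adjacency matrix over $\mathbb Q$. Its minimal graphs are disjoint unions of edges and odd cycles, and so have treewidth at most $2$. They include all perfect matchings, so the counting problem is \#W[1]-complete.

The third case of Theorem \ref{main} applies to labelled properties in which many labels are interchangeable. If $\phi_k$ is invariant under a subgroup $\Gamma$ of $S_k$, then every value of $w_k$ is a multiple of $|\Gamma|$ and is at most $k!$. If all but boundedly many labels can be permuted freely, it follows that $\beta_\Phi(k)=O(\log k/\log\log k)$. The problems are then hard as soon as $\tau_\Phi(k)\geq\log k$ infinitely often. Similarly, if the labels fall into boundedly many classes, each of which can be permuted freely, then $\beta_\Phi(k)=O(k/\log k)$.

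\subsubsection*{Uniformly monotone properties}

Lemmas \ref{uniform} and \ref{algorithm} together show that Corollary \ref{minimal} does not extend to all labelled properties unless $\mathrm{FPT}=\#\mathrm{W}[1]$.

\begin{thm}
\label{counterexample}
There is a uniformly monotone property $\Phi$ such that $\min(\Phi)$ has unbounded vertex-cover number and $\ISWP(\Phi)$ can be solved in polynomial time. Hence Conjecture 1 of \cite{meeks} is false unless $\mathrm{FPT}=\#\mathrm{W}[1]$.
\end{thm}

\section{Future directions}
\label{future}

Corollary \ref{dichotomy} completes the classification of exact counting for symmetric properties, but we have not obtained an explicit classification for all labelled properties. Theorem \ref{counterexample} shows that one would have to accommodate determinants. Our construction relies on the minimal graphs of small vertex-cover number to produce cancellations. This suggests a repaired form of Meeks's conjecture: is $\ISWP(\Phi)$ hard for every monotone $\Phi$ in which the \emph{least} vertex-cover number of a satisfying $k$-vertex graph is unbounded?

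The vertex-cover number decides whether a symmetric property is tractable, but it does not determine the exponent of the running time. The property in Proposition \ref{nests} has $\tau_\Phi(k)\geq k/3$ for infinitely many $k$, and its counting problem is \#W[1]-complete, yet it can be solved in time $n^{O(\log k)}$. It would be interesting to describe the best exponent directly in terms of $\Phi$.

Finally, our results concern exact counting only. They do not affect the theorems in \cite{meeks} on decision and approximate counting, or the conjecture made there on the uncoloured decision problem. Counting modulo a prime would also need a different argument. The parity of the number of perfect matchings is a Boolean invariant whose monomials over $\mathbb F_2$ are the perfect matchings, so Theorem \ref{structure} fails over that field.

\begin{thebibliography}{99}

\bibitem{cdm}
R.~Curticapean, H.~Dell and D.~Marx.
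Homomorphisms are a good basis for counting small subgraphs.
In \emph{STOC 2017}, 210--223. arXiv:1705.01595.

\bibitem{scorpions}
R.~Curticapean, S.~D\"oring and D.~Neuen.
Counting small induced subgraphs: scorpions are easy but not trivial.
In \emph{ESA 2025}, LIPIcs 351, article 96. arXiv:2505.22300 (whose numbering we use).

\bibitem{liu}
R.~Curticapean and M.~Liu.
Counting small induced subgraphs: hardness of symmetry-based properties.
In \emph{IPEC 2026}. arXiv:2606.31803.

\bibitem{marx}
R.~Curticapean and D.~Marx.
Complexity of counting subgraphs: only the boundedness of the vertex-cover number counts.
In \emph{FOCS 2014}. arXiv:1407.2929.

\bibitem{fourier}
R.~Curticapean and D.~Neuen.
Counting small induced subgraphs: hardness via Fourier analysis.
In \emph{SODA 2025}. arXiv:2407.07051.

\bibitem{drsw}
J.~D\"orfler, M.~Roth, J.~Schmitt and P.~Wellnitz.
Counting induced subgraphs: an algebraic approach to \#W[1]-hardness.
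\emph{Algorithmica}, 2022. arXiv:1904.10479.

\bibitem{dmw24}
S.~D\"oring, D.~Marx and P.~Wellnitz.
Counting small induced subgraphs with edge-monotone properties.
In \emph{STOC 2024}. arXiv:2311.08988.

\bibitem{dmw25}
S.~D\"oring, D.~Marx and P.~Wellnitz.
From graph properties to graph parameters: tight bounds for counting on small subgraphs.
In \emph{SODA 2025}. arXiv:2407.06801.

\bibitem{flum}
J.~Flum and M.~Grohe.
The parameterized complexity of counting problems.
\emph{SIAM Journal on Computing} 33 (2004), 892--922.

\bibitem{focke}
J.~Focke and M.~Roth.
Counting small induced subgraphs with hereditary properties.
\emph{SIAM Journal on Computing}, 2024. arXiv:2111.02277.

\bibitem{connected}
M.~Jerrum and K.~Meeks.
The parameterised complexity of counting connected subgraphs and graph motifs.
\emph{Journal of Computer and System Sciences} 81 (2015), 702--716.

\bibitem{hardfamilies}
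M.~Jerrum and K.~Meeks.
Some hard families of parameterized counting problems.
\emph{ACM Transactions on Computation Theory} 7 (2015).

\bibitem{meeks}
K.~Meeks.
The challenges of unbounded treewidth in parameterised subgraph counting problems.
\emph{Discrete Applied Mathematics} 198 (2016), 170--194. arXiv:1402.5857.

\bibitem{nisan}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity} 4 (1994), 301--313.

\bibitem{odonnell}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{grid}
N.~Robertson and P.~D.~Seymour.
Graph minors. V. Excluding a planar graph.
\emph{Journal of Combinatorial Theory, Series B} 41 (1986), 92--114.

\bibitem{rsw}
M.~Roth, J.~Schmitt and P.~Wellnitz.
Counting small induced subgraphs satisfying monotone properties.
\emph{SIAM Journal on Computing}, 2024. arXiv:2004.06595.

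\end{thebibliography}

\end{document}
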